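# A short proof of the rank bound for triangle-free graphs, with a corrected list of extremal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghorbani, Mohammadian and Tayfeh-Rezaie proved that a reduced non-bipartite triangle-free graph of rank $r$ has at most $3\cdot2^{\lfloor r/2\rfloor-2}+\lfloor r/2\rfloor$ vertices, and stated that the extremal graph is unique. We give a short, computer-free proof of the bound and determine the extremal graphs, using only elementary linear algebra. Uniqueness holds for every $r\neq7$. For $r=7$ there is exactly one more extremal graph.

## 1. Introduction

The *rank* of a graph is the real rank of its adjacency matrix. Two vertices are *twins* if they have the same neighbours. A graph is *reduced* if it has no twins and no isolated vertex. We write $|G|$ for the number of vertices of $G$.

**Previous results.** Kotlov and Lovász [3] proved that a reduced graph of rank $r$ has $O(2^{r/2})$ vertices. Ghorbani, Mohammadian and Tayfeh-Rezaie [1] found the exact maximum $2^{r/2}+r/2-1$ for bipartite graphs. In [2] they showed that the maximum for non-bipartite triangle-free graphs is
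$$c(r)=3\cdot2^{\lfloor r/2\rfloor-2}+\lfloor r/2\rfloor ,$$
and stated that it is attained only by a graph $\mathcal C_r$, defined in Section 2.

The proof in [2] is the only one I know of. It treats $r\le9$ by computer. For $r\ge10$ it is a long case analysis using the Plotkin bound, the Singleton bound with its equality cases, a further bound on codes, the theorem of [1], and a stability version of that theorem with its own inductive proof.

We use none of these to prove the following. Let $\mathcal E_7$ be the $3\times3$ grid graph with one extra edge joining two opposite corners.

**Theorem 1.** *Let $G$ be a reduced non-bipartite triangle-free graph of rank $r$. Then $|G|\le c(r)$. Equality holds if and only if $r\ge 5$ and $G\cong\mathcal C_r$, or $r=7$ and $G\cong\mathcal E_7$.*

**What is new.**

1. *The proof.* It is self-contained and covers all ranks by hand. One dimension count (Lemma 4) replaces the coding theory and the stability theorem.
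2. *A correction.* The uniqueness statement in [2] is false for $r=7$. The graph $\mathcal E_7$ has rank $7$ and $c(7)=9$ vertices, and unlike $\mathcal C_7$ it has no vertex of degree one. Theorem 1 is the main theorem of [2] with this one omission repaired.
3. *A stronger bound.* The number $\lfloor r/2\rfloor$ can be replaced by $\min(n_+,n_-)$, where $n_+$ and $n_-$ count the positive and negative eigenvalues. See (1) and Theorem 6.

The plan of deleting a smallest suitable vertex set and pairing the resulting twins comes from [3], and is also used in [2]. Here the deleted set is the support of a sparsest isotropic vector. Lemma 3 is folklore, and dimension counts like Lemma 4 are familiar from work on binary scalar products, such as [4].

**Convention.** From now on we add one isolated vertex, called $0$, to every reduced graph, keeping the graph's name. This does not change the rank. The resulting graphs, which have an isolated vertex and no twins, are called *pointed*.

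## 2. The extremal graphs

Let $S$ be an independent set in a graph $K$. *Doubling along $S$* means adding a twin $v'$ of each $v\in S$, and then one new vertex adjacent to exactly the vertices $v'$.

Suppose we double $m$ times, each time along the set of all copies of the vertices of $S$. This adds a set $B$ of $m$ new vertices and replaces each $v\in S$ by copies $v^q$ for $q\subseteq B$. The copy $v^q$ is adjacent to the old neighbours of $v$ and to the members of $q$. The copies form an independent set, the *core*. We use three instances.

- $\mathcal B_m$ arises from the one-vertex graph, with $S=\{0\}$.
- $\mathcal C_{2m+4}$ arises from the path $p_1p_2p_3p_4p_5$ together with $0$, with $S=\{0,p_1,p_4\}$.
- $\mathcal C_{2m+5}$ arises in the same way from the pentagon $p_1p_2p_3p_4p_5$.

Apart from the vertex $0$, these are the graphs of [1, 2]. They are pointed and triangle-free, with $|\mathcal B_m|=2^m+m$ and $|\mathcal C_r|=c(r)+1$. For $r\geq5$ the graph $\mathcal C_r$ contains a pentagon.

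Each of these doublings raises the rank by $2$. Indeed, twins do not affect the rank, and deleting the pendant vertex $0'$ with its neighbour lowers the rank by $2$. The path has rank $4$ and the pentagon has rank $5$, so $\mathcal C_r$ has rank $r$.

**Lemma 2.** *Let $d\ge2$.*

*(i) An independent set of $\mathcal B_d$ that meets $B$ has at most $2^{d-1}+1$ vertices. If it has exactly that many and contains a core vertex other than $0$, then doubling along it gives $\mathcal C_{2d+2}$.*

*(ii) Let $r\ge5$ and $d=\lfloor r/2\rfloor$. Doubling $\mathcal C_r$ along any independent set of size $3\cdot2^{d-2}$ gives $\mathcal C_{r+2}$.*

*Proof.* Let the set contain $j$ vertices of $B$.

(i) Its size is at most $j+2^{d-j}\le 1+2^{d-1}$. If it contains a core vertex other than $0$, then $j<d$, and equality forces $j=1$. The set is then $\{b\}\cup\{0^q:b\notin q\}$ for some $b\in B$. The doubled graph is $\mathcal C_{2d+2}$, where $p_2$ is the new vertex and
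$$p_3=b',\qquad p_5=b,\qquad p_1^q=(0^q)',\qquad p_4^q=0^{q\cup\{b\}}\qquad(q\subseteq B\setminus\{b\}).$$

(ii) It suffices to show that an automorphism maps the set to the core. This is clear for $r=5$, so let $m=d-2\ge1$.

If the set avoids $p_2,p_3,p_5$, its size is at most $j+3\cdot2^{m-j}$. Hence $j=0$ and the set is the core.

Otherwise it contains one or two of $p_2,p_3,p_5$, and it misses all copies of $p_1$ or all copies of $p_4$. Its size is then at most
$$2+j+2^{m+1-j}\le 2+2^{m+1}\le3\cdot2^m .$$
Equality requires $m=1$, $j=0$, and two nonadjacent vertices among $p_2,p_3,p_5$ that together are adjacent to only one of $p_1,p_4$. So $r=6$, $B=\{b\}$, and the set consists of $p_3$, $p_5$ and the copies of $0$ and $p_1$. The automorphism
$$p_2\leftrightarrow b,\qquad p_3\leftrightarrow p_4^B,\qquad p_5\leftrightarrow p_4^\varnothing,\qquad p_1^\varnothing\leftrightarrow0^B$$
maps it to the core. ∎

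**Two sporadic graphs.** The $3\times3$ grid has a centre $h$, its neighbours $g_1,\dots,g_4$, and corners $z_1,\dots,z_4$, where $z_i$ is adjacent to $g_i$ and $g_{i+1}$ (indices modulo $4$). Adding $z_1z_3$ gives $\mathcal E_7$, and adding $z_2z_4$ as well gives a graph $\mathcal E_8$. Both are twin-free, triangle-free and non-bipartite.

The grid has a Hamiltonian path, so its only independent set of size five is $\{h,z_1,\dots,z_4\}$. Hence, even with $0$ added, neither $\mathcal E_7$ nor $\mathcal E_8$ has an independent set of size six.

To find their ranks, consider the equations for a kernel vector $f$. Those at the $g_i$ say that $f(z_1)=f(z_3)$, $f(z_2)=f(z_4)$ and $f(h)=-f(z_1)-f(z_2)$. Adding the equations at two opposite corners and subtracting the one at $h$ shows that $f$ vanishes at the ends of each added edge. The remaining conditions are $f(g_{i+1})=-f(g_i)$. The kernels on these nine vertices therefore have dimensions $2$ and $1$, so $\mathcal E_7$ has rank $7$ and $\mathcal E_8$ has rank $8$.

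## 3. The reduction

Let $G$ be a pointed graph with adjacency matrix $A$. Identify each vertex with its row of $A$. The vertices are then distinct $0/1$ vectors, and $0$ is the zero vector. The row space carries the well-defined symmetric bilinear form
$$\langle A\xi,A\eta\rangle=\xi^{\mathsf T}A\eta .$$
For a vector $f$ in the row space and a vertex $v$, the value $\langle f,v\rangle$ is the coordinate $f(v)$.

A vector $f$ of the row space is *isotropic* if $\langle f,f\rangle=0$. A subspace is *null* if the form vanishes identically on it. Every independent set spans a null subspace. The *index* of $G$ is the largest dimension of a null subspace. The form has signature $(n_+,n_-)$, and a null subspace meets each definite subspace trivially. Therefore
$$\operatorname{index}(G)\le\min(n_+,n_-)\le\lfloor \operatorname{rank}(G)/2\rfloor. \tag{1}$$

For a set $X$ of vectors, $\dim X$ denotes the dimension of its affine hull.

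**Lemma 3.** *A set $X$ of $0/1$ vectors with $\dim X\le d$ is affinely isomorphic to a subset of $\{0,1\}^d$. In particular, $|X|\le2^d$.*

*Proof.* Projection onto a suitable set of $\dim X$ coordinates is injective on the affine hull of $X$. ∎

For the rest of this section, $G$ is pointed and triangle-free, has an edge, and has index at most $k$. **Choose a nonzero isotropic vector $w$ with smallest support.** Call the support $T$ and put $t=|T|$. Vertices are isotropic, so $w$ exists and every nonzero vertex has degree at least $t$.

The neighbourhood $N(v)$ of a vertex $v\ne0$ is independent and lies in the affine hyperplane $f(v)=1$. Hence
$$\dim N(v)\le k-1. \tag{2}$$

**Lemma 4.** *Let $u\neq0$, and let $X$ be a nonempty set of vertices such that, for each $x\in X$, the vector $x-u$ is a vertex not adjacent to $x$. Then*
$$t\,|X|\le t\cdot2^{\dim X}\le2^{k-1}.$$

*Proof.* The first inequality is Lemma 3. The entries of $u$ lie in $\{0,1,-1\}$. Let $P$ and $Q$ be the sets of vertices where $u$ equals $1$ and $-1$ respectively. Replacing $(X,u)$ by $(X-u,-u)$ if necessary, assume $|P|\ge|Q|$.

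Every vertex of $X$ is adjacent to all of $P$ and none of $Q$. Since $G$ is triangle-free, $X$ and $P$ are independent, and the sets $N(X)=\bigcup_{x\in X}N(x)$ and $N(P)=\bigcup_{p\in P}N(p)$ are disjoint. The two summands of
$$U=\operatorname{span}X\ \oplus\ \operatorname{span}\{p-p':p,p'\in P\}$$
are supported on these disjoint sets, so the sum is indeed direct. The affine hull of $X$ misses the origin, and so
$$\dim U=\dim X+1+\dim P.$$

The space $U+\mathbb Ru$ is null. Each summand of $U$ is null, and $p-p'$ is orthogonal to $X$ and to $u$ because these vectors are constant on $P$. Also $\langle u,x\rangle=\langle u,u\rangle=0$ for $x\in X$, because $x$ and $x-u$ are nonadjacent vertices.

If $u\notin U$, then $\dim X+\dim P\le k-2$. Since $u$ is isotropic, $t\le|P|+|Q|\le2^{\dim P+1}$, and the claim follows.

If $u\in U$, its component in $\operatorname{span}X$ agrees with $u$ on $N(X)$ and vanishes elsewhere. This component is the indicator vector of $P$, which is therefore isotropic. So $t\le|P|\le2^{\dim P}$, and the claim follows from $\dim X+\dim P\le k-1$. ∎

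The choice of $w$ has a second consequence.

> **(M)** If $f$ lies in the span of an independent set disjoint from $T$, and $f$ vanishes outside $T$, then $f$ is a multiple of $w$.

Indeed, $w$ is orthogonal to every vertex outside $T$, so $f-\lambda w$ is isotropic for all $\lambda$. For a suitable $\lambda$ its support is a proper subset of $T$, and then it must be zero.

Twins in $G-T$ are nonadjacent, so by (M) they differ by a multiple of $w$. Each twin class of $G-T$ thus lies on a line, and has at most two elements by Lemma 3. Let $\{x_1,y_1\},\dots,\{x_s,y_s\}$ be the classes of size two. The differences $x_i-y_i$ are parallel vectors with entries in $\{0,\pm1\}$. After scaling $w$ and relabelling,
$$x_i-y_i=w\qquad(1\le i\le s).$$
Let $K$ be the subgraph induced by one vertex from each twin class of $G-T$, including $0$. Then $K$ is pointed and triangle-free, and
$$|G|=|K|+s+t. \tag{3}$$

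**Lemma 5.**

*(i) The index of $K$ is at most $k-1$.*

*(ii) If $t\ge2$, then $k\ge2$, $\ t\le2^{k-2}+1$ and $s+t\le2^{k-2}+2$.*

*(iii) If $T=\{a\}$, let $S$ be the set of vertices of $K$ whose class contains a neighbour of $a$. Then $S$ is independent and $|G|\le|K|+|S|+1$. If equality holds, $G$ is obtained by doubling $K$ along $S$.*

*Proof.* (i) In the row space of $G$, take the span of $w$ and the vertices of $K$. Restriction to the coordinates in $K$ maps this span onto the row space of $K$, preserves the form, and sends $w$ to zero. So the preimage of a null subspace is a null subspace of larger dimension.

(ii) Take a vertex $v\ne0$. By (2) and Lemma 3, $N(v)$ is affinely isomorphic to a subset of $\{0,1\}^{k-1}$ with at least $t$ points. In particular $k\ge2$.

This cube is partitioned into $2^{k-2}$ parallel edges. If $t\ge2^{k-2}+2$, the subset contains two of them, so the independent set $N(v)$ contains two pairs with the same nonzero difference. Lemma 4 then gives $2t\le2^{k-1}$, a contradiction. Thus $t\le2^{k-2}+1$, which also settles the case $s\le1$.

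If $s\ge2$, Lemma 4 with $X=\{x_1,\dots,x_s\}$ gives $st\le2^{k-1}$. Since $(s-2)(t-2)\ge0$, we get $s+t\le st/2+2\le2^{k-2}+2$.

(iii) The set $S$ is independent because $N(a)$ is. Exactly one vertex of each pair $\{x_i,y_i\}$ is adjacent to $a$, so $s\le|S|$. Equality means that $a$ has no other neighbours. Now apply (3). ∎

## 4. The main theorem

**Theorem 6.** *Let $G$ be a pointed triangle-free graph of index at most $k$.*

*(a) We have $|G|\le2^k+k$. Equality implies that $G\cong\mathcal B_k$, or that $k=2$ and $G\cong\mathcal C_5$.*

*(b) If $G$ is not bipartite, then $|G|\le3\cdot2^{k-2}+k+1$. Equality implies that $G$ is $\mathcal C_{2k}$ or $\mathcal C_{2k+1}$, or that $k=3$ and $G$ is $\mathcal E_7$ or $\mathcal E_8$.*

Theorem 1 follows from (1) and part (b) with $k=\lfloor r/2\rfloor$, together with the orders and ranks found in Section 2. The graph $\mathcal E_8$ drops out because $k=3$ forces $r\le7$.

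We prove each part by induction on $k$, using the notation of Section 3 and writing $d=k-1$.

### Proof of (a)

If $G$ has no edge, then $G=\mathcal B_0$ and the claim is clear. This covers $k=0$. Otherwise $|K|\le2^d+d$ by induction.

If $t\ge2$, then (3) and Lemma 5(ii) give
$$|G|\le(2^d+d)+(2^{d-1}+2)=3\cdot2^{k-2}+k+1. \tag{4}$$
This is at most $2^k+k$, and strictly less when $k\ge3$.

If $t=1$, then $S$ spans a null subspace for $K$, so $|S|\le2^d$ by Lemma 3. Lemma 5(iii) gives $|G|\le2^k+k$.

Now suppose $|G|=2^k+k$. For $k=1$, clearly $G\cong\mathcal B_1$.

For $k=2$, the graph $G-0$ has five vertices, so it is a pentagon or is bipartite. In the second case, at least three vertices have distinct nonempty neighbourhoods in a side of size at most two, which forces $G\cong\mathcal B_2$.

For $k\ge3$ we must have $t=1$, $|K|=2^d+d$ and $|S|=2^d$, and $G$ is the doubling of $K$ along $S$. Since $\mathcal C_5$ has no independent set of size four, $K\cong\mathcal B_d$. By Lemma 2(i), $S$ is the core, so $G\cong\mathcal B_k$. ∎

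### Proof of (b)

The graph $G$ contains $0$ and an odd cycle of length at least five, so $|G|\ge6$. By (a), $k\ge2$, and $G\cong\mathcal C_5$ if $k=2$. Assume $k\ge3$, so that $d\ge2$. In Cases 1 and 2, vectors are taken in the row space of $K$.

**Case 1: $t=1$ and $K$ is not bipartite.**

Extend $S$ to a maximal independent set $I$ of $K$. Since $K$ is not bipartite, it has an edge $xy$ disjoint from $I$. Both $x$ and $y$ have neighbours in $I$, and they have no common neighbour. So the map $f\mapsto(f(x),f(y))$ sends $\operatorname{span}I$ onto $\mathbb R^2$ and takes only three values on $I$. Its fibres have dimension at most $d-2$, so $|S|\le|I|\le3\cdot2^{d-2}$. By induction,
$$|G|\le(3\cdot2^{d-2}+d+1)+3\cdot2^{d-2}+1=3\cdot2^{k-2}+k+1 .$$

If equality holds, then $K$ is extremal and $G$ is its doubling along an independent set of size $3\cdot2^{d-2}$. The graphs $\mathcal E_7$ and $\mathcal E_8$ have no such set, and $\mathcal C_4$ is bipartite. Lemma 2(ii) shows that $G$ is $\mathcal C_{2k}$ or $\mathcal C_{2k+1}$.

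**Case 2: $t=1$ and $K$ is bipartite.**

Take any bipartition of $K-0$. The set $S$ meets both sides, since otherwise $G$ would be bipartite. Its two parts span subspaces with disjoint supports, of dimensions $i,j\ge1$ say. Their sum is null, so $i+j\le d$. Counting $0$ only once, Lemma 3 gives
$$|S|\le2^i+2^j-1\le2^{d-1}+1.$$
By (a),
$$|G|\le(2^d+d)+(2^{d-1}+1)+1=3\cdot2^{k-2}+k+1 .$$
If equality holds, then $K\cong\mathcal B_d$, and Lemmas 5(iii) and 2(i) give $G\cong\mathcal C_{2k}$.

**Case 3: $t\ge2$.**

The bound is (4), so the inequality in (b) holds in all cases. It remains to show that equality in (4) forces $k=3$ and $G\cong\mathcal E_7$ or $\mathcal E_8$.

Assume equality. By (a), either $K\cong\mathcal B_d$, or $d=2$ and $K\cong\mathcal C_5$. Also $s+t=2^{d-1}+2$. Lemma 5(ii) then gives $s\ge1$, so $w=x_1-y_1$ has entries $\pm1$ on $T$.

When $K\cong\mathcal B_d$, write $v_q$ for its core vertex $0^q$, regarded as a row of $G$, and put $v_b=v_{\{b\}}$. The vector $v_q-\sum_{b\in q}v_b$ vanishes on $K$, and hence on $G-T$. By (M),
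$$v_q-\sum_{b\in q}v_b\in\mathbb Rw\qquad(q\subseteq B). \tag{5}$$

*Step 1: $d=2$.* Suppose $d\ge3$. Fix distinct $a,a'\in T$ and define
$$\varphi(f)=w(a)f(a)-w(a')f(a').$$
Since $\varphi(w)=0$, relation (5) gives $\varphi(v_q)=\sum_{b\in q}\varphi(v_b)$ for all $q\subseteq B$. The values of $\varphi$ on $0/1$ vectors are integers, any two of which differ by at most $2$. Hence $\sum_{b\in B}|\varphi(v_b)|\le2$, and so $\varphi(v_b)=0$ for some $b\in B$.

Some vector $v_b-\lambda w$ therefore vanishes at both $a$ and $a'$. It is isotropic, and it is nonzero at $b$. If $b$ had no twin in $G-T$, its support would lie in $\{b\}\cup(T\setminus\{a,a'\})$, contrary to the choice of $w$.

So we may assume $b\in\{x_1,y_1\}$. The neighbours of $v_b$ in $G-T$ are $x_1$ and $y_1$. Every vertex of $T$ is adjacent to $x_1$ or $y_1$, and hence not to $v_b$. Thus $v_b$ has degree two, which gives $t=2$ and $s=2^{d-1}$.

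By Lemma 4, $\dim\{x_1,\dots,x_s\}\le d-1$. The hyperplane $f(v_b)=0$ contains $x_2,\dots,x_s$ but not $x_1$. Lemma 3 now gives $2^{d-1}-1\le2^{d-2}$, which is false for $d\geq 3$.

Hence $d=2$ and $k=3$. The graph $G$ has nine nonzero vertices, and $(s,t)$ is $(1,3)$ or $(2,2)$.

*Step 2: some vertex has degree at least four.* If $t=3$, all nine degrees are at least three, and by parity they cannot all equal three. Now let $s=t=2$.

If the two nonzero entries of $w$ have the same sign, we may take them to be positive. One of $y_1,y_2$ is nonzero, and the corresponding $x_i=y_i+w$ has degree at least four.

Otherwise the entries of $w$ sum to zero. If $K\cong\mathcal B_2$, then (5) gives $\deg v_B=\sum_{b\in B}\deg v_b\ge4$. If $K\cong\mathcal C_5$, neither twin pair contains $0$, because $\deg x_i=\deg y_i$. So the two pairs correspond to two vertices of the pentagon. These are nonadjacent, since $x_1$ and $x_2$ share a neighbour in $T$. Their common neighbour on the pentagon is adjacent to $x_1,y_1,x_2,y_2$.

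*Step 3: $G$ is $\mathcal E_7$ or $\mathcal E_8$.* Let $h$ have degree at least four. By (2) and Lemma 3,
$$N(h)=\{g_1,g_2,g_3,g_4\}\qquad\text{with}\qquad g_1+g_3=g_2+g_4 .$$
Call $N(z)\cap N(h)$ the *trace* of a vertex $z$. By this relation, every trace is empty, all of $N(h)$, or a pair $\{g_i,g_{i+1}\}$.

The isotropic vector $g_1-g_2$ has at least two nonzero entries. So at least two vertices have trace $\{g_4,g_1\}$ or $\{g_2,g_3\}$. Likewise, using $g_2-g_3$, at least two vertices have trace $\{g_1,g_2\}$ or $\{g_3,g_4\}$. Together with $h$ and the $g_i$, these four vertices account for all nine nonzero vertices.

Two of the four can be adjacent only if their traces are disjoint. If two had the same trace, it would meet the traces of all four. Those two vertices would then have no neighbours outside their trace, and would be twins.

So each pair $\{g_i,g_{i+1}\}$ is the trace of exactly one vertex $z_i$. Thus $G-0$ is the $3\times3$ grid, possibly with the edges $z_1z_3$ and $z_2z_4$ added. At least one of these edges is present, because $G$ is not bipartite. ∎
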